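\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\uc}{\underline c}
\newcommand{\oc}{\overline c}

\title{The sharp kernel threshold for the global evolution\\ of regularized vortex filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berselli and Gubinelli proved that the regularized vortex filament equation has global solutions when the kernel satisfies $\widehat\varphi\ge0$ and $\widehat\varphi$ has a finite fourth moment. We determine how fast this moment may diverge. If $\int_{|k|\le\rho}|k|^4\widehat\varphi=O((\log\rho)^2)$, every absolutely continuous closed curve has a unique global evolution. For every $\alpha>2$ there is a radial positive definite kernel for which this integral is $O((\log\rho)^\alpha)$, and a smoothly parametrized closed curve whose length becomes infinite in finite time.
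\end{abstract}

\section{Introduction}

Let $\T=\R/\mathbb Z$. We study closed curves $\gamma(t,\cdot):\T\to\R^3$ evolving by
\begin{equation}\label{eq}
\partial_t\gamma=u_{\gamma(t)}(\gamma),\qquad
u_\gamma(x)=\int_\T\nabla\varphi(x-\gamma(\zeta))\wedge\partial_\zeta\gamma(\zeta)\,d\zeta .
\end{equation}
A \emph{solution} on $[0,T)$ is a continuous map satisfying the time-integrated equation, such that each $\gamma(t)$ is absolutely continuous and its length $L(\gamma(t))$ is locally bounded in $t$. We call $\varphi\neq0$ \emph{admissible} if it is real and even and
\[
\varphi(x)=\int e^{ik\cdot x}\,d\nu(k),\qquad d\nu=(2\pi)^{-3}\widehat\varphi\,dk,\qquad 0\le\widehat\varphi\in L^1(\R^3).
\]
These are hypotheses (A.1)--(A.3) of \cite{BG}. Put
\[
\cM(\rho)=\int_{|k|\le\rho}|k|^4\,d\nu,\qquad
\cN(\rho)=\int|k|^2\min(|k|,\rho)^2\,d\nu=2\rho^2\int_\rho^\infty\frac{\cM(r)}{r^3}\,dr .
\]

\paragraph{Previous results.}
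Berselli and Bessaih \cite{BB} proved local well-posedness in $H^1$. The main theorem of Berselli and Gubinelli \cite[Theorem 2]{BG} gives global solutions for all $H^1$ data when $\varphi$ is admissible and $\cM$ is \emph{bounded}, which is their hypothesis (A.4). Later work enlarged the class of data. Brze\'zniak, Gubinelli and Neklyudov \cite{BGN} treated geometric rough paths, assuming (A.4) and $\varphi\in C^6$. Bessaih, Coghi and Flandoli \cite[Theorem 4]{BCF} treated currents, for kernels with compactly supported Fourier transform. To my knowledge, (A.4) has remained the weakest hypothesis known to give global solutions for all $H^1$ data, and no blow-up was known for an admissible $C^2$ kernel.

\paragraph{New results.}
The theorem of \cite{BG} is the case $\alpha=0$ of the following.

\begin{theorem}\label{main}
Let $\alpha\ge0$. Equation \eqref{eq} has a global solution for every $H^1$ datum and every admissible kernel with $\cM(\rho)=O((\log\rho)^\alpha)$ if and only if $\alpha\le2$.
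\end{theorem}

This follows from two more precise statements.

\begin{theorem}[Global existence]\label{global}
Let $\varphi$ be admissible, with
\begin{equation}\label{osgood}
\int|k|^2d\nu<\infty,\qquad \int_1^\infty\frac{d\rho}{\rho\sqrt{\cN(\rho)}}=\infty .
\end{equation}
Then every $\gamma_0\in W^{1,p}(\T;\R^3)$, $1\le p\le\infty$, has a unique global solution, and this solution stays in $W^{1,p}$. Condition \eqref{osgood} holds if $\cM(\rho)=O((\log\rho)^2)$.
\end{theorem}

For example, the kernel $\widehat\varphi=|k|^{-2}(1+|k|^2)^{-s}$ of the Euler equation with $H^s$ energy satisfies (A.4) only for $s>5/2$. Theorem \ref{global} covers the critical case $s=5/2$, even with an extra factor $\log(2+|k|)$.

\begin{theorem}[Blow-up]\label{blow}
For every $\alpha>2$ there are an admissible, radial, compactly supported kernel $\varphi\in C^3(\R^3)\cap C^\infty(\R^3\setminus\{0\})$ with $\cM(\rho)=O((\log\rho)^\alpha)$, a curve $\gamma_0\in C^\infty(\T;\R^3)$, and $T<\infty$, such that the unique solution exists on $[0,T)$ and $L(\gamma(t))\to\infty$ as $t\uparrow T$.
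\end{theorem}

In particular, the fourth moment in (A.4) cannot be replaced by the finiteness of all moments of order less than four.

The curve in Theorem \ref{blow} consists of multiply covered coaxial circles joined by arcs that are traversed in both directions. It lies in the class of data of \cite{BG}, but it is neither embedded nor immersed. The kernel is constructed together with the solution, so I do not claim that every kernel violating \eqref{osgood} admits blow-up. Rough-path data are not treated here.

\paragraph{Related ideas.}
Theorem \ref{global} combines the conserved energy of \cite{BG} with a frequency splitting of Brezis--Gallou\"et type \cite{BrG}. Global existence at the critical order is known for the one-dimensional Euler--Arnold equation \cite{BKP}. Habermann, Preston and Sommer \cite{HPS} characterized completeness of finite-dimensional landmark spaces by an integral test analogous to \eqref{osgood}. Their singularity is a collision of two point momenta, which are not curves of finite length. The use of a chain of vortices, each stretching the next, follows C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}. The idea of designing the Biot--Savart law so as to run a cascade is taken from Tao \cite{Tao}. No result of these papers is used in the proofs.

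Throughout, $\|\cdot\|$ is the supremum norm.

\section{Proof of Theorem \ref{global}}

Assume for now only that $\varphi$ is admissible and $\nu_2:=\int|k|^2d\nu<\infty$. Then $\nabla^2\varphi$ is bounded and uniformly continuous.

\paragraph{Local theory.}
For closed absolutely continuous curves,
\begin{equation}\label{lip}
\|\nabla u_\gamma\|\le CL(\gamma),\qquad
\|u_\gamma-u_{\tilde\gamma}\|\le C\,(L(\gamma)+L(\tilde\gamma))\,\|\gamma-\tilde\gamma\| .
\end{equation}
For the second bound, write the difference as
\[
\int[\nabla\varphi(x-\gamma)-\nabla\varphi(x-\tilde\gamma)]\wedge\partial_\zeta\gamma+\int\nabla\varphi(x-\tilde\gamma)\wedge\partial_\zeta(\gamma-\tilde\gamma)
\]
and integrate the last term by parts.

Consider the continuous maps on $[0,t_0]\times\T$ that are absolutely continuous in $\zeta$ with $|\partial_\zeta\gamma|\le2|\partial_\zeta\gamma_0|$. They form a complete space for the uniform distance. By \eqref{lip}, the map $\gamma\mapsto\gamma_0+\int_0^tu_{\gamma(s)}(\gamma(s))\,ds$ is a contraction of this space when $t_0L(\gamma_0)$ is small. Uniqueness among all solutions follows from \eqref{lip} and Gronwall's lemma. So there is a unique maximal solution, and it continues as long as its length stays bounded.

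The field $u=u_{\gamma(t)}$ is $C^1$ in $x$, and $\gamma(t)$ is the image of $\gamma_0$ under its flow. Hence $\partial_t\partial_\zeta\gamma=\nabla u(\gamma)\partial_\zeta\gamma$ and
\begin{equation}\label{stretch}
|\partial_\zeta\gamma(t)|\le|\partial_\zeta\gamma_0|\exp\int_0^t\|\nabla u\| .
\end{equation}

\paragraph{Energy.}
Let $\widehat\gamma(k)=\int e^{-ik\cdot\gamma}\partial_\zeta\gamma\,d\zeta$ and $H=\frac12\int|\widehat\gamma|^2d\nu$. Then $|\widehat\gamma|\le L(\gamma)$ and $u(x)=\int e^{ik\cdot x}\,ik\wedge\widehat\gamma\,d\nu$. An integration by parts gives
\[
\partial_t\widehat\gamma=\int e^{-ik\cdot\gamma}\,ik\wedge(u(\gamma)\wedge\partial_\zeta\gamma)\,d\zeta .
\]
By Fubini's theorem, $\dot H=\int u(\gamma)\cdot(u(\gamma)\wedge\partial_\zeta\gamma)\,d\zeta=0$, as in \cite{BG}.

\paragraph{The a priori bound.}
Put $\rho(t)=\max(1,L(\gamma_0))\exp\int_0^t\|\nabla u\|$, so that $L(\gamma(t))\le\rho(t)$. We split at $|k|=\rho$. Using Cauchy--Schwarz for low frequencies and $|\widehat\gamma|\le\rho$ for high ones,
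\[
\|\nabla u\|\le\int|k|^2|\widehat\gamma|\,d\nu\le\sqrt{2H\cN(\rho)}+\frac{\cN(\rho)}{\rho}\le(\sqrt{2H}+\sqrt{\nu_2})\sqrt{\cN(\rho)} .
\]
The last step uses $\cN(\rho)\le\nu_2\rho^2$. Therefore
\[
\int_{\rho(0)}^{\rho(t)}\frac{dr}{r\sqrt{\cN(r)}}\le(\sqrt{2H}+\sqrt{\nu_2})\,t .
\]
Under \eqref{osgood}, $\rho$ is bounded on bounded intervals. So the solution is global, and \eqref{stretch} propagates $W^{1,p}$. Finally, $\cM=O(\log^2\rho)$ implies $\cN=O(\log^2\rho)$, which implies \eqref{osgood}. \qed

\medskip
The rest of the paper proves Theorem \ref{blow}.

\section{Coaxial rings and the profile}

Write $z=x_3$ and $\Delta_\perp=\partial_1^2+\partial_2^2$. A \emph{ring} $i$ is a horizontal circle centred on the $z$-axis, with radius $r_i$ and height $z_i$, covered $\Gamma_i\in\mathbb Z$ times counterclockwise. Let $\m_i$ be $\Gamma_i/\pi$ times the area measure on its disk. We call the total mass $m_i=\Gamma_ir_i^2$ the \emph{impulse} of the ring.

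For a radial kernel, a family of rings generates an axisymmetric, divergence-free velocity without swirl. By Green's theorem its vertical component is
\[
v=h^\varphi*\m,\qquad h^\varphi=-\pi\Delta_\perp\varphi,\qquad \m=\sum_i\m_i .
\]
By the divergence theorem on each disk, the rings move with this velocity if and only if
\begin{equation}\label{rings}
\dot m_i=-\int\partial_zv\,d\m_i,\qquad \dot z_i=v|_{\text{ring }i}-v(0).
\end{equation}
Here the origin is attached to a fluid particle on the axis. We shall often use that there is no self-force: for every even $g\in C^1_b$ and every finite signed measure $\mathfrak n$,
\begin{equation}\label{self}
\int\partial_z(g*\mathfrak n)\,d\mathfrak n=0 .
\end{equation}

For a smooth radial profile $\psi(x)=f(|x|^2)$ define
\[
G=-4\pi f',\qquad \bar G(X)=\frac1{2\pi}\int_0^{2\pi}G\big(2X(1-\cos\vartheta)\big)(1-\cos\vartheta)\,d\vartheta .
\]
With kernel $\psi$, the line integral in \eqref{eq} shows that ring $i$ induces the vertical velocity
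\begin{equation}\label{speeds}
m_i\,G(r_i^2+(z-z_i)^2)\ \text{ on the axis},\qquad m_i\,\bar G(r_i^2)\ \text{ on itself}.
\end{equation}

\begin{lemma}\label{profile}
There is a radial $\psi\in C_c^\infty(\R^3)$ with $\widehat\psi\ge0$ such that:
\begin{enumerate}
\item[(P1)] $G(0)>0$ and $c_0:=-2G'(0)>0$;
\item[(P2)] $G$ has exactly one zero $w_*$ in $[0,35]$; it is simple and $16<w_*<25$;
\item[(P3)] $\bar G$ has exactly one zero $X_*$ in $[0,10]$; it is simple and $0<X_*<10$;
\item[(P4)] $G(X)-\bar G(X)\ge cX$ on $[0,10]$, for some $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
First take $\psi_\infty(x)=\frac3{2\pi}\frac{\sin|x|}{|x|}$, which is the Fourier transform of a positive measure on the unit sphere. Then $G(d^2)=3(\sin d-d\cos d)/d^3$, and
\[
G(X)=\sum_{j\ge0}\frac{3(-X)^j}{(2j+3)(2j+1)!},\qquad
\bar G(X)=\sum_{j\ge0}\frac{3(-X)^j}{(2j+3)\,j!\,(j+1)!} .
\]
This gives (P1). The function $\sin d-d\cos d$ increases on $(0,\pi)$, decreases on $(\pi,2\pi)$, is positive at $4$ and is negative at $5$. This gives (P2).

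The second series says that $\bar G(t^2/4)=6t^{-3}\int_0^tsJ_1(s)\,ds$, where $J_1$ is the Bessel function. The first two positive zeros of $J_1$ are $3.83\ldots$ and $7.01\ldots>2\sqrt{10}$. So on $[0,2\sqrt{10}]$ the integral first increases and then has negative derivative. The alternating series bound gives
\[
\bar G(10)\le1-3+\frac{10^2}{28}-\frac{10^3}{432}+\frac{10^4}{10560}-\frac{10^5}{374400}+\frac{10^6}{18144000}<-0.008 .
\]
This proves (P3). Likewise, on $(0,10]$,
\[
\frac{G(X)-\bar G(X)}X\ge\frac15-\frac{9X}{280}+\frac{17X^2}{7560}-\frac{25X^3}{266112}.
\]
This cubic decreases, since its derivative has negative discriminant, and it exceeds $0.009$ at $X=10$. This proves (P4).

Since $G(0)=\bar G(0)$ for every profile, all four properties are stable under $C^2$-small changes of $f$ on $[0,40]$. So we may take $\psi=\psi_\infty\,\chi(\cdot/\ell)$ with $\ell$ large. Here $\chi$ is smooth, radial, positive definite and supported in the unit ball, and $\chi(0)=1$.
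\end{proof}

Fix this $\psi$. \emph{From now on, $c$, $C$ and the constants in $O(\cdot)$ depend only on $\psi$, unless stated otherwise.} Put
\[
\psi_\lambda(x)=\lambda^{-4}\psi(\lambda x),\qquad h_\lambda=-\pi\Delta_\perp\psi_\lambda .
\]
Then $\psi_\lambda$ is supported in $|x|\le\ell/\lambda$, and $\|\nabla^jh_\lambda\|\le C_j\lambda^{j-2}$, and $\partial_z^2h_\lambda(0)=-c_0$. Define
\[
\Phi(X,Y)=X\big(G(X+Y^2)-\bar G(X)\big),\quad \Sigma=-\partial_Y\Phi,\quad Y_*=\sqrt{w_*-X_*},\quad\Sigma_*=\Sigma(X_*,Y_*).
\]
By (P1)--(P3), $\Sigma_*>0$ and
\begin{equation}\label{attract}
(Y-Y_*)\,\Phi(X_*,Y)\le-c\,(Y-Y_*)^2\qquad(-1\le Y\le5).
\end{equation}

We always write $X=e^\xi$ and $X_*=e^{\xi_*}$. For $\xi\le\log10$ let
\[
W(\xi)=\operatorname{sgn}(\xi_*-\xi)\Big(2\int_\xi^{\xi_*}e^{2a}\bar G(e^a)\,da\Big)^{1/2}.
\]
By (P3), $W$ is smooth there and satisfies
\begin{equation}\label{W}
W\,\partial_\xi W=-X^2\bar G(X),\qquad -CX^2\le\partial_\xi W<0 .
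\end{equation}
Extend $W$ continuously by a constant for $\xi>\log10$, and set
\[
W_\infty=W(-\infty),\quad\beta_*=\Sigma_*/W_\infty,\quad\uc=\tfrac14\beta_*W(\xi_*-1),\quad\oc=2\beta_*W_\infty+1 .
\]
Finally fix $\bar Z$ so large that
\begin{equation}\label{Zbar}
\uc\,\bar Z>1+\max_{[0,10]}|X\bar G|,\qquad \tfrac14\beta_*^2e^{\xi_*-1}\bar Z>2+\Sigma_*+2\beta_*\|W\| .
\end{equation}

\section{The chain of rings}

Here is the mechanism, for orientation. A ring $A_n$ of radius about $1/\lambda_n$ has almost zero self-induced speed. It creates a strain of size $R^n$ at a stagnation point on its axis, and this strain expands a tiny ring $A_{n+1}$. A wider ring $B_{n+1}$ of opposite impulse hides $A_{n+1}$ from the larger scales. As these two rings separate, an intermediate term of the kernel creates an opposing strain. Its weight is tuned so that $A_{n+1}$ stops expanding at the radius where its own speed vanishes. Then $A_{n+1}$ repeats the process, twice as fast.

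\subsection{Parameters and coordinates}

We choose $\eps$ small, then $R$ large depending on $\eps$ and $\alpha$, then $\Lambda$ large depending on $\eps$ and $R$. The numbers $1/\eps$, $R$, $\Lambda$ are powers of two. Set
\begin{gather*}
\lambda_n=2^{\Lambda(R/4)^n},\quad\mu_n=\lambda_n^{1/4},\quad\eta_n=\lambda_n^{-1/10},\quad K_n=\Lambda^2(R/2)^n,\quad S_n=R^n,\\
b_n=(R/\eps)^{2n},\quad a_n=\frac{b_n}{c_0R^2},\quad M_n=\frac{\lambda_nS_n}{b_n},\quad Q_n=\frac{RM_n}{\lambda_n}.
\end{gather*}
Then $M_n\le\lambda_n$ and
\begin{equation}\label{ids}
c_0a_nQ_n=S_{n-1},\qquad b_{n-1}Q_n=\eps^2S_{n-1}.
\end{equation}
When working at level $n$, we write $O^*(a)$ for a quantity bounded by $C\lambda_{n-1}^Ca$. Note that $\lambda_{n-1}=\lambda_n^{4/R}$. The order of our choices ensures, for all $n\ge0$,
\[
b_{n+1}+K_{n+1}\le\lambda_{n-1},\qquad |O^*(\lambda_n^{-1/8})|\le\eta_n,\qquad\eta_nK_n\le R^{-4},\qquad R^{-1}\le\eps^2 .
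\]

Given numbers $\beta_n\in[\beta_*/2,2\beta_*]$, to be determined, the kernel is
\begin{equation}\label{kernel}
\varphi=\sum_{n\ge0}b_n\psi_{\lambda_n}+\sum_{n\ge1}\beta_n^2a_n\psi_{\mu_n}.
\end{equation}
The rings are $A_n$ ($n\ge0$) and $B_n$ ($n\ge1$), with the integer multiplicities
\[
\Gamma_{A_n}=\lambda_n^2M_n,\qquad\Gamma_{B_n}=-\lambda_n^2M_n/\mu_n .
\]
Kernel terms and rings with index $n$ have \emph{level} $n$. We write $h^{<n}$, $h^{>n}$, $\m^{<n}$, $\m^{\ge n}$ and so on for the corresponding parts of $h^\varphi$ and $\m$, and $|\cdot|$ for total variation. The weights of all kernel terms of level less than $n$ sum to $O(b_{n-1})$, and
\begin{equation}\label{tail}
\|h^{>n}\|_{C^1}\le C\sum_{j>n}b_j/\mu_j\le\lambda_n^{-3}.
\end{equation}

We describe the rings by coordinates $Y_0$ and $(\xi_n,Y_n,Z_n,\theta_n)_{n\ge1}$. Put $X_n=e^{\xi_n}$, $X_0=X_*$, and
\begin{gather*}
p_n=M_nX_n,\qquad P_n=p_n(1-e^{\theta_n}),\qquad m_{A_n}=p_n-P_{n+1},\qquad m_{B_n}=-p_ne^{\theta_n},\\
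z_{A_n}=-Y_n/\lambda_n,\qquad z_{B_n}=-(Y_n+RZ_n)/\lambda_n .
\end{gather*}
For $N\ge1$ let $\cB_N$ be the product of closed intervals defined by
\[
\begin{array}{ll}
|Y_n|\le5&(0\le n\le N),\\[2pt]
X_n\le10,\quad|Z_n|\le\bar Z,\quad|\theta_n|\le\eps M_{n-1}/M_n&(1\le n\le N),\\[2pt]
\xi_n\ge\xi_*-1&(1\le n<N),\\[2pt]
\xi_n\ge-2\oc K_n&(n\ge N),\\[2pt]
\xi_n\le-\uc K_n/2,\quad|\theta_n|\le\uc K_n/4&(n>N).
\end{array}
\]
For the rest of this section, fix a point of $\cB_N$. Put $\eps_n=\eps$ for $n<N$ and $\eps_N=\eta_N$. Since $X_n\ge c$ for $n<N$,
\begin{equation}\label{epsn}
\eps_n\le C\eps X_n^2+\eta_n\qquad(n\le N).
\end{equation}
We record three direct consequences of the definitions.

\begin{enumerate}
\item[(E1)] For $n\ge N$ we have $|\m^{>n}|\le e^{-\uc K_{n+1}/5}\le X_n\lambda_n^{-2}$, because $K_{n+1}=RK_n/2$. By telescoping, for all $n$, $P_n$ is the total mass of $\m^{\ge n}$ and $p_n$ is that of $\m_{A_n}+\m^{>n}$.

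\item[(E2)] For $n\le N$ we have $|P_{n+1}|\le C\eps_nM_nX_n$ and, if $n\ge1$, $|P_n|\le2\eps M_{n-1}X_n$. With (E1), this shows that every $m_{A_n}$ is positive, so all radii are defined. For $n\le N$,
\[
\lambda_n^2r_{A_n}^2=X_n(1+O(\eps_n)),\qquad\lambda_n^2r_{B_n}^2=\mu_nX_ne^{\theta_n}.
\]
The disks of level $n\le N$ lie within $C\lambda_n^{-7/8}$ of the origin and carry total variation $O(M_nX_n)$. Also $|\m^{\le n}|\le CM_n$.

\item[(E3)] Let $1\le n\le N$. The field generated by $\m^{<n}$ through any kernel term of level at least $n$ vanishes near the origin and near every disk of level at least $n$. Indeed, this field is a line integral over rings of radius at least $c/\lambda_{n-1}$. The kernel term has range at most $\ell/\mu_n$, and the disks have radius at most $C\lambda_n^{-7/8}$.
\end{enumerate}

Equations \eqref{rings} define a vector field on $\cB_N$ as follows. We use them for $z_{A_n}$, $z_{B_n}$ and $m_{B_n}$, and we put
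\[
\dot p_n=-\int\partial_zv\,d(\m_{A_n}+\m^{>n}).
\]
By \eqref{self} this gives $\dot p_0=0$, in agreement with $X_0=X_*$. Since $m_{A_n}=p_n-p_{n+1}-m_{B_{n+1}}$, integral curves of this field solve \eqref{rings}. The series for $h^\varphi$ converges in $C^1_b$ and the series for $\m$ converges in total variation, both uniformly. Hence each component of the field is bounded on $\cB_N$. It is also continuous in the coordinates and in $(\beta_n)$, for the product topology.

\subsection{Moments and fields}

\begin{lemma}\label{moment}
For $1\le n\le N$ there is a number $\tilde Q_n=Q_nX_n(Z_n+O(\eps_n))$ such that, for all $\phi\in C_b^2$,
\[
\int\phi\,d\m^{\ge n}=P_n\phi(0)+\tilde Q_n\partial_z\phi(0)+O\big(X_n\lambda_n^{-3/4}\|\phi\|_{C^2}\big).
\]
\end{lemma}

\begin{proof}
Expand $\phi$ to first order on the disks of levels $n\le j\le N$. The horizontal linear terms integrate to zero. By (E2), the remainder at level $j$ is $O(X_j\lambda_j^{-3/4}\|\phi\|_{C^2})$, and $X_j\le CX_n$. On the levels above $N$, bound $\int(\phi-\phi(0))\,d\m^{>N}$ by (E1). This gives the formula, with
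\[
\tilde Q_n=\sum_{j=n}^N(m_{A_j}z_{A_j}+m_{B_j}z_{B_j})=\sum_{j=n}^N\big(Q_jX_jZ_j-P_{j+1}z_{A_j}+P_jz_{B_j}\big).
\]
By (E2), the $j$th term is $Q_jX_j(Z_j+O(\eps_j))$. Terms with $j>n$ occur only if $n<N$. In that case $X_n\ge c$, and they sum to $O(Q_{n+1})=O(\eps^2Q_n)$.
\end{proof}

Write $v=\sum f_n+\sum g_n$, where $f_n=b_nh_{\lambda_n}*\m$ and $g_n=\beta_n^2a_nh_{\mu_n}*\m$. Split $f_n=f_n^{\rm out}+f_n^A+f_n^{\rm in}$ according to
\[
\m=(\m^{<n}+\m_{B_n})+\m_{A_n}+\m^{>n}.
\]
At level zero, $g_0=f_0^{\rm out}=0$.

\begin{lemma}\label{fields}
For $n\le N$ and $0\le j\le3$,
\begin{align*}
\|\nabla^jg_n\|&\le CS_{n-1}\mu_n^{j-1},&\|\nabla^jf_n^A\|&\le CS_nX_n\lambda_n^{j-1},\\
\|\nabla^jf_n^{\rm out}\|&=O^*(\lambda_n^{j-9/8}),&\|\nabla^jf_n^{\rm in}\|&\le C\eps_nS_n\lambda_n^{j-1}.
\end{align*}
Consequently $\|h^{>n}*\m\|\le C\lambda_n^{-2}$ for $n\le N$, and
\begin{equation}\label{gradv}
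\|\nabla v\|\le C(S_{N-1}+S_NX_N).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{moment},
\[
\|\nabla^jg_n\|\le Ca_n\mu_n^{j-1}\big(M_{n-1}/\mu_n+Q_n+\mu_n\lambda_n^{-3/4}\big).
\]
The term $Q_n$ dominates, and \eqref{ids} applies. The bound on $f_n^A$ follows from $m_{A_n}\le CM_nX_n$.

The contribution of $\m^{<n}$ to $\nabla^jf_n^{\rm out}$ is $O^*(\lambda_n^{j-2})$. Writing the contribution of $B_n$ as a line integral, we bound it by
\[
Cb_n\lambda_n^{j-3}|\Gamma_{B_n}|r_{B_n}\le CS_n\lambda_n^{j-1}\mu_n^{-1/2}.
\]
If $n<N$, Lemma \ref{moment} at level $n+1$ gives
\[
\|\nabla^jf_n^{\rm in}\|\le Cb_n\lambda_n^{j-1}\big(\eps M_n/\lambda_n+Q_{n+1}+\lambda_n\lambda_{n+1}^{-3/4}\big)\le C\eps S_n\lambda_n^{j-1}.
\]
If $n=N$, use (E1) instead. The last two assertions follow by summation, since $\|h^{>N}*\m\|_{C^1}\le C\lambda_N^{-2}$ by \eqref{tail}.
\end{proof}

\subsection{The reduced equations}

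Put $\Sigma_n=\Sigma(X_n,Y_n)$ and $\Theta_n=\theta_nM_n/M_{n-1}$.

\begin{lemma}\label{reduced}
Let $1\le n\le N$. Drop the index $n$, and let a prime denote $S_{n-1}^{-1}\,d/dt$. On $\cB_N$ the vector field satisfies
\begin{align}
\xi'&=\Sigma_{n-1}-\beta^2XZ+O(\eps),\label{rx}\\
Z'&=-\xi'Z+X\bar G(X)+O(\eps X^2+\eta),\label{rz}\\
Y'&=-\xi'Y+R\big[\Phi(X,Y)+O(\eps X^2+\eta)\big],\label{ry}\\
\Theta'&=\beta^2XZ\,\Theta+O\big(\eps^2(X+|Z|)+\eta\big).\label{rt}
\end{align}
Moreover $\dot Y_0=\Phi(X_*,Y_0)+O(\eps)$, and
\begin{equation}\label{dormant}
|\dot\xi_j|+|\dot\theta_j|\le C\|\nabla v\|\qquad(j>N).
\end{equation}
\end{lemma}

\begin{proof}
Let $v^{\rm lo}=h^{<n}*\m+g_n$. By Lemma \ref{fields}, $\|\nabla^jv^{\rm lo}\|\le CS_{n-1}\mu^{j-1}$ for $1\le j\le3$. Define the two strains
\[
\omega=-\partial_zv^{\rm lo}(0),\qquad\sigma=-\partial_z(h^{<n}*\m^{<n})(0).
\]

\emph{The strains.} For $1\le\kappa\le\mu$, apply Lemma \ref{moment} to the odd function $\partial_zh_\kappa$. This gives
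\[
-\partial_z(h_\kappa*\m^{\ge n})(0)=-c_0\tilde Q+O(X\lambda^{-1/2}).
\]
By \eqref{ids}, it follows that $\partial_z(h^{<n}*\m^{\ge n})(0)=O(\eps^2S_{n-1}X)$. Taking $\kappa=\mu$ and using (E3), we obtain
\begin{equation}\label{screen}
\omega=\sigma-S_{n-1}X\big(\beta^2Z+O(\eps)\big).
\end{equation}
By Lemma \ref{fields}, the gradient of $h^{<n}*\m-f^A_{n-1}$ is $O(S_{n-2}+\eps S_{n-1})$. Computing $\partial_zf_{n-1}^A(0)$ from \eqref{speeds} and (E2), we get
\begin{equation}\label{sigma}
\sigma=S_{n-1}\big(\Sigma_{n-1}+O(\eps)\big).
\end{equation}

\emph{The equation for $\xi$.} By \eqref{self}, in the formula for $\dot p$ we may replace $v$ by $w+\tilde w$, where
\[
w=v^{\rm lo}+f_n^{\rm out},\qquad\tilde w=h^{>n}*(\m^{<n}+\m_{B_n}).
\]
By \eqref{tail}, $\|\nabla\tilde w\|\le C\lambda^{-2}$. If $n<N$, then $\tilde w$ vanishes near the disks of level above $n$, by (E3). If $n=N$, those disks are controlled by (E1). In both cases $\tilde w$ contributes $O(\lambda^{-2}p)$ to $\dot p$.

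For $w$ we have $-\partial_zw(0)=\omega+O^*(\lambda^{-1/8})$ and
\[
\|\nabla w\|=O^*(1),\qquad\|\nabla^2w\|=O^*(\lambda^{7/8}),\qquad\|\nabla^3w\|=O^*(\lambda^2).
\]
The disk of $A_n$ lies within $C/\lambda$ of the origin. Hence
\[
-\int\partial_zw\,d\m_{A_n}=m_{A_n}\big(\omega+O^*(\lambda^{-1/8})\big).
\]
We also have
\[
-\int\partial_zw\,d\m^{>n}=-P_{n+1}\partial_zw(0)+O^*(\lambda^{-1/8}p).
\]
For $n<N$ this follows from Lemma \ref{moment} at level $n+1$, since then $1/p=O^*(1/\lambda)$. For $n=N$ it follows from (E1). Adding these contributions and dividing by $p=m_{A_n}+P_{n+1}$ gives
\begin{equation}\label{xiomega}
\dot\xi=\omega+O(\eta).
\end{equation}
Together with \eqref{screen} and \eqref{sigma}, this proves \eqref{rx}.

\emph{The equations for $Y$ and $Z$.} We have
\[
\dot Y=\lambda\big(v(0)-v|_{A_n}\big),\qquad\dot Z=\frac\lambda R\big(v|_{A_n}-v|_{B_n}\big).
\]
By axisymmetry, Taylor's formula and (E2), on both rings
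\[
v^{\rm lo}=v^{\rm lo}(0)-\omega z+O^*(\lambda^{-3/2}).
\]
By Lemma \ref{fields}, $v-v^{\rm lo}-f_n^A=O(\eps_nS_n/\lambda)$. By \eqref{speeds} and (E2),
\[
\lambda f_n^A(0)=S_n\big(XG(X+Y^2)+O(\eps_n)\big),\qquad\lambda f_n^A|_{A_n}=S_n\big(X\bar G(X)+O(\eps_n)\big).
\]
Since $r_{B_n}\ge2r_{A_n}$, the field $f_n^A$ vanishes on $B_n$ unless $r_{B_n}\le2\ell/\lambda$. In that case $X\le C/\mu$. So in all cases $\lambda f_n^A|_{B_n}=O(S_n/\mu)$. Now \eqref{xiomega} and \eqref{epsn} give \eqref{rz} and \eqref{ry}. The same computation with $v^{\rm lo}=0$ gives the equation for $Y_0$.

\emph{The equation for $\Theta$.} By \eqref{self} and (E3), $\dot P=\int\phi\,d\m^{\ge n}$ with $\phi=-\partial_z(h^{<n}*\m^{<n})$. Here $\phi(0)=\sigma$, $\|\nabla\phi\|\le Cb_{n-1}M_{n-1}$ and $\|\phi\|_{C^2}=O^*(1)$. Lemma \ref{moment} and \eqref{ids} give
\[
\dot P-\sigma P=S_{n-1}M_{n-1}X\cdot O\big(\eps^2(|Z|+\eps_n)+\eta\big).
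\]
Differentiating $P=p(1-e^\theta)$ gives
\[
\dot\theta=(\sigma-\dot\xi)(1-e^{-\theta})-\frac{\dot P-\sigma P}{pe^\theta}.
\]
By \eqref{screen} and \eqref{xiomega}, $\sigma-\dot\xi=S_{n-1}(\beta^2XZ+O(\eps X+\eta))$. Since $|\theta|\le|\Theta|\le\eps$, we obtain \eqref{rt}.

Finally, \eqref{dormant} follows from \eqref{rings} and (E1).
\end{proof}

\section{An orbit that passes through all the boxes}

Let $T=\Lambda^2R$ and $\tau_n=T(1-2^{1-n})$. Then $\tau_1=0$ and
\[
S_{n-1}(\tau_{n+1}-\tau_n)=K_n,\qquad S_{n-1}(T-\tau_n)=2K_n .
\]
We call the interval $[\tau_N,\tau_{N+1})$ \emph{stage $N$}.

\begin{lemma}\label{orbit}
There are numbers $\beta_n\in[\beta_*/2,2\beta_*]$ and a solution of \eqref{rings} on $[0,T)$ which lies in $\cB_N$ throughout stage $N$, for every $N$. For $n\ge1$ it satisfies $Y_n(\tau_n)=Z_n(\tau_n)=0$ and $\int_0^{\tau_n}\|\nabla v\|\,dt\le CK_n/R$.
\end{lemma}

\begin{proof}
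We solve a truncated boundary value problem, and then show that no truncation is active.

\medskip\noindent\textbf{Step 0: the truncated problem.}
During stage $N$, project each coordinate onto its interval in $\cB_N$. Denote the projected coordinates by hats, and let $F$ be the vector field evaluated at the projected point. For $1\le n\le N$, let $E_n$ be the point of $[-\sqrt\eps,\sqrt\eps]$ nearest to $F^{\xi_n}/S_{n-1}-\beta_nW(\xi_n)$, and impose
\begin{gather*}
\dot\xi_n=S_{n-1}\big(\beta_nW(\xi_n)+E_n\big),\\
\dot Y_n=F^{Y_n}+(F^{\xi_n}-\dot\xi_n)\hat Y_n,\qquad\dot Z_n=F^{Z_n}+(F^{\xi_n}-\dot\xi_n)\hat Z_n .
\end{gather*}
All other coordinates follow $F$. Then \eqref{rz}--\eqref{rt} hold with projected coordinates on the right, and with $\xi'$ the actual derivative of $\xi$. The side conditions are $Y_0(0)=Y_*$ and, for $n\ge1$,
\[
\xi_n(\tau_{n+1}-R/S_{n-1})=\xi_*-1,\qquad Y_n(\tau_n)=Z_n(\tau_n)=0,\qquad\theta_n(T)=0 .
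\]
To determine $\beta_n$, put
\[
D_n=\Sigma_{n-1}-\beta_n^2X_nZ_n-\beta_nW(\xi_n)
\]
and require that
\begin{equation}\label{shoot}
\beta_n\text{ is the point of }[\beta_*/2,2\beta_*]\text{ nearest to }\beta_n+D_n(T).
\end{equation}

The right side of each scalar equation is bounded on $[0,T)$, independently of the unknowns. For a coordinate of level $n$, Lemma \ref{reduced} gives this in all stages $N\ge n$, and there are only finitely many earlier stages.

For each coordinate, take the set of functions on $[0,T]$ that satisfy its side condition and are Lipschitz with this bound. The product of these sets and of the intervals $[\beta_*/2,2\beta_*]$ is compact, convex and metrizable. Map it to itself by integrating each right side from its side condition, and by replacing $\beta_n$ with the nearest point in \eqref{shoot}. This map is continuous by dominated convergence. The Schauder--Tychonoff theorem gives a fixed point, which solves the truncated problem.

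\medskip
In Steps 1--4 we work at a level $n\ge1$ for $t\ge\tau_n$, and drop the index. We use the time $s=S_{n-1}(t-\tau_n)\in[0,2K]$ and put $s_0=K-R$. Thus $s=K$ corresponds to $t=\tau_{n+1}$. Each step is completed for all levels before the next begins.

\medskip\noindent\textbf{Step 1: the coordinate $\xi$.}
We have $\xi'=\beta W(\xi)+E$, with $|E|\le\sqrt\eps$ and $\xi(s_0)=\xi_*-1$. The function $W$ is nonincreasing and has a simple zero at $\xi_*$. Scalar comparison gives
\begin{equation}\label{xibounds}
\begin{array}{ll}
\uc\le\xi'\le\oc&\text{on }[0,s_0],\\[2pt]
\xi_*-1\le\xi\le\xi_*+C\sqrt\eps&\text{on }[s_0,2K],\\[2pt]
|\xi-\xi_*|\le C\sqrt\eps&\text{on }[K-3R/4,2K].
\end{array}
\end{equation}
Hence $\hat\xi=\xi$. Moreover $|\xi'|\le C$, $\int_0^{s_0}X\,ds\le C$ and $\int_0^KX\,ds\le CR$.

\medskip\noindent\textbf{Step 2: the coordinate $Y$.}
By (P2), (P3) and \eqref{xibounds}, $\Phi(X,5)\le-cX$. By (P4), $\Phi(X,-1/R)\ge cX^2-CXR^{-2}$. So \eqref{ry} gives
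\begin{align*}
Y'&\le-5\xi'+R(-cX+C\eta)&&\text{at }Y=5,\\
Y'&\ge\xi'/R+R(cX^2-CR^{-4})&&\text{at }Y=-1/R .
\end{align*}
The first right side is strictly negative and the second is strictly positive. To see this, use $\xi'\ge\uc$ on $[0,s_0]$ and $X\ge c$ on $[s_0,2K]$. Since $Y(0)=0$, we get $-1/R\le Y\le5$, and so $\hat Y=Y$.

For $s\ge K-3R/4$ we have $Y'=R(\Phi(X_*,Y)+O(\sqrt\eps))$. By \eqref{attract}, $|Y-Y_*|\le C\sqrt\eps$ for $s\ge K-R/2$. From then on $\Sigma(X,Y)\ge c$, and along the solution
\[
\Phi'=-R\,\Sigma\cdot\big(\Phi+O(\eps)\big).
\]
Thus $\Phi=O(\eps)$ for $s\ge K$. We conclude that on $[\tau_{n+1},T]$
\begin{equation}\label{slow}
\Phi(X_n,Y_n)=O(\eps),\qquad\Sigma_n=\Sigma_*+O(\sqrt\eps),\qquad\dot\Sigma_n=O(\eps S_n).
\end{equation}
At level zero, \eqref{attract} gives $Y_0=Y_*+O(\eps)$ on $[0,T]$. So \eqref{slow} also holds for $n=0$.

\medskip\noindent\textbf{Step 3: the coordinate $Z$ and the parameter $\beta$.}
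Put $q=XZ$ and $I=\beta^2q+\beta W(\xi)$, so that $D=\Sigma_{n-1}-I$. Wherever $|Z|\le\bar Z$, equations \eqref{rz} and \eqref{W} give
\begin{equation}\label{qI}
q'=X^2\bar G(X)+O(\eps X^3+\eta X),\qquad I'=\beta\,(\partial_\xi W)\,E+O(\eps X).
\end{equation}
At such times, by \eqref{rx}, $E$ is the projection of $D+O(\eps)$ onto $[-\sqrt\eps,\sqrt\eps]$.

On $[0,s_0]$, equation \eqref{rz} and the first condition in \eqref{Zbar} keep $|Z|\le\bar Z$. Integrating \eqref{qI} from $q(0)=0$ and using $\xi'\ge\uc$, we find on this interval
\begin{equation}\label{early}
|Z|\le C(X+\eta),\qquad I=\beta W_\infty+O(\sqrt\eps).
\end{equation}
With \eqref{slow} at level $n-1$, this gives
\begin{equation}\label{Ds0}
D(s_0)=(\beta_*-\beta)W_\infty+O(\sqrt\eps).
\end{equation}

On $[s_0,2K]$, the second condition in \eqref{Zbar} shows that $|D|\le1$ implies $|Z|\le\bar Z$. Whenever $|D|\le1$, \eqref{qI} and \eqref{slow} therefore give
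\[
D'=\beta\,|\partial_\xi W|\,E+O(\eps),\qquad|\partial_\xi W|\ge c .
\]
So there is a constant $C_1$ such that $DD'>0$ almost everywhere on the set where $C_1\eps\le|D|\le1$. Thus, if $|D|$ exceeds $C_1\eps$ at some time in $[s_0,2K]$, then $D$ keeps its sign and stays away from zero up to $s=2K$.

Suppose that $\beta=2\beta_*$. Then \eqref{Ds0} forces $D<0$ at the final time, which contradicts \eqref{shoot}. The value $\beta=\beta_*/2$ is excluded in the same way. So $\beta$ is an interior point, and \eqref{shoot} says that $D=0$ at the final time. It follows that $|D|\le C_1\eps$ on $[s_0,2K]$. In particular $\hat Z=Z$ on all of $[0,2K]$.

We now have $E=O(\eps)$ on $[s_0,2K]$, and hence $\xi=\xi_*+O(\eps)$ for $s\ge K$. By \eqref{slow} and \eqref{attract}, also $Y=Y_*+O(\eps)$ there. So for every $n\ge0$,
\begin{equation}\label{sharp}
\Sigma_n=\Sigma_*+O(\eps)\quad\text{on }[\tau_{n+1},T].
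\end{equation}
Use \eqref{sharp} at level $n-1$, together with \eqref{qI} and \eqref{W}. For $s\le s_0$ this gives
\[
|D(s)|\le C\eps+C\int_s^{s_0}X\,(|D|+\eps).
\]
Since $\int_0^{s_0}X\le C$, Gronwall's lemma gives $D=O(\eps)$ on $[0,s_0]$ as well. As $C\eps<\sqrt\eps$, the truncation in $E$ is never active. That is, $\dot\xi_n=F^{\xi_n}$.

\medskip\noindent\textbf{Step 4: the coordinate $\theta$.}
Evaluating $D=O(\eps)$ at $s=0$ gives $\beta W_\infty=\Sigma_*+O(\eps)$. Hence
\[
\beta^2q=\beta\big(W_\infty-W(\xi)\big)+O(\eps)\ge c\quad\text{on }[s_0,2K].
\]
On this interval \eqref{rt} reads $\Theta'=\beta^2q\hat\Theta+O(\eps^2)$, and $\Theta(2K)=0$. Comparison backward in time gives $|\Theta|\le C\eps^2$ there.

On $[0,s_0]$ we have $\int(|q|+X+|Z|)\,ds\le C$ by \eqref{early}, and $\eta K\le\eps^2$. So \eqref{rt} and Gronwall's lemma extend the bound $|\Theta|\le C\eps^2$ to $[0,s_0]$. As $C\eps^2<\eps$, we get $\hat\theta=\theta$.

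\medskip\noindent\textbf{Step 5: times before $\tau_n$.}
Let $\hat v$ be the field of the projected configuration. By \eqref{gradv} and Step 1,
\[
\int_0^{\tau_n}\|\nabla\hat v\|\,dt\le C\sum_{1\le N<n}(K_N+R^2)\le CK_n/R .
\]
By \eqref{dormant}, $\xi_n$ and $\theta_n$ vary by at most $CK_n/R$ on $[0,\tau_n]$. At time $\tau_n$ we have $|\theta_n|\le1$ and, by \eqref{xibounds},
\[
-\oc\,(K_n-R)\le\xi_n-\xi_*+1\le-\uc\,(K_n-R).
\]
Since $R$ is large, level $n$ satisfies the constraints of $\cB_N$ during every stage $N<n$.

So no projection or truncation is ever active, and the fixed point solves \eqref{rings}.
\end{proof}

\section{Proof of Theorem \ref{blow}}

Take the numbers $\beta_n$ and the solution given by Lemma \ref{orbit}.

\paragraph{The kernel.}
The series \eqref{kernel} converges in $C^3$ and is locally finite away from the origin. Its terms are radial and positive definite and are supported in a fixed ball. So $\varphi$ is admissible and has the stated regularity.

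The contribution of $\psi_\lambda$ to $\cM(\rho)$ is
\[
(2\pi)^{-3}\int_{|k|\le\rho/\lambda}|k|^4\widehat\psi\,dk\le C\min(1,\rho/\lambda).
\]
For $\lambda_{n-1}\le\rho\le\lambda_n$, \eqref{tail} therefore gives $\cM(\rho)\le Cb_n=C(R/\eps)^{2n}$, while $\log_2\rho\ge\Lambda(R/4)^{n-1}$. Since $\alpha>2$ and $R$ is chosen after $\eps$, we may require
\[
(R/\eps)^2\le(R/4)^\alpha .
\]
Then $\cM(\rho)=O((\log\rho)^\alpha)$.

\paragraph{The initial curve.}
Let $i$ be a ring of level $n\ge2$. By (E1), $r_i\le e^{-\uc K_n/10}$ on $[0,\tau_n)$. Also $z_i(\tau_n)=0$ and $|\dot z_i|\le\|\nabla v\|(|z_i|+r_i)$. Lemma \ref{orbit} and Gronwall's lemma give
\[
r_i(0)+|z_i(0)|\le e^{-cK_n}.
\]
Enumerate the rings in order of level. Assign to them consecutive parameter intervals of lengths $\frac12,\frac14,\dots$, which accumulate at one point of $\T$. On the interval of ring $i$, let $\gamma_0$ go from the origin to the ring along a segment, wind around the ring $\Gamma_i$ times, and return along the same segment. Parametrize each of these three pieces by a fixed smooth function that is flat at its endpoints. At the accumulation point put $\gamma_0=0$.

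Since $|\Gamma_i|\le\lambda_n^3$, the $j$th derivative of $\gamma_0$ on an interval of level $n$ is at most $C_j(4^n\lambda_n^3)^je^{-cK_n}$. This tends to zero for every $j$, because $K_n/\log_2\lambda_n=\Lambda2^n$. Hence $\gamma_0\in C^\infty(\T;\R^3)$.

\paragraph{The solution.}
Return to the fixed frame by translating the rings vertically by $\int_0^tv(s,0)\,ds$, and let $u(t)$ be the velocity that they generate. By (E1) and (E2), the series $\sum|\Gamma_i|r_i$ converges uniformly and is bounded on each stage. So $u$ is continuous, and it is bounded in $C^1_b$ on compact subintervals of $[0,T)$.

Let $\gamma(t)$ be the image of $\gamma_0$ under the flow of $u$. By \eqref{rings}, this flow carries each initial ring to the corresponding ring at time $t$. Each connecting arc is traversed once in each direction, so it contributes nothing to the line integral in \eqref{eq}. Therefore $u_{\gamma(t)}=u(t)$, and $\gamma$ is a solution on $[0,T)$. It is unique by Section 2.

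For $t\ge\tau_{n+1}$ the ring $A_n$ has radius at least $c/\lambda_n$, so
\[
L(\gamma(t))\ge2\pi\Gamma_{A_n}r_{A_n}\ge c\lambda_nM_n .
\]
The right side tends to infinity with $n$. Hence $L(\gamma(t))\to\infty$ as $t\uparrow T$. This proves Theorem \ref{blow} and, together with Theorem \ref{global}, Theorem \ref{main}. \qed

\end{document}
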